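\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Homd}{\mathrm{Hom}_{\mathrm{def}}}
\newcommand{\Extd}{\mathrm{Ext}_{\mathrm{def}}}
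\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\limo}{\mathrm{lim}^{1}}

\begin{document}
\title{Definable $\mathrm{K}$-homology and the Universal Coefficient Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that definable $\K$-homology is a complete invariant for $\KK$-equivalence on the bootstrap class, and on no larger triangulated class of separable C*-algebras. Hence it classifies all Kirchberg algebras up to stable isomorphism if and only if every separable nuclear C*-algebra satisfies the Universal Coefficient Theorem, and it is not complete for exact C*-algebras. We also prove that $\KK(A,B)$ is a group with a non-Archimedean Polish cover for all separable $A$ and $B$, which answers a question of Lupini.
\end{abstract}

\maketitle

\section*{Introduction}

The $\K$-homology groups $\K^0(A)$ and $\K^1(A)$ of a separable C*-algebra $A$ originate in the extension theory of Brown, Douglas, and Fillmore \cite{BDF}. Suppose that $A$ belongs to the \emph{bootstrap class} $\cB$ of separable C*-algebras that are $\KK$-equivalent to commutative ones. The Universal Coefficient Theorem (UCT) of Rosenberg and Schochet \cite{RS} then computes the $\K$-homology of $A$ from its $\K$-theory, and shows that $\K$-theory determines $A$ up to $\KK$-equivalence. The abstract groups $\K^p(A)$ do not. The \emph{UCT problem} asks whether $\cB$ contains all separable nuclear C*-algebras.

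Lupini \cite{Lu} showed that $\K^p(A)$ is a \emph{definable group}. This means that it is remembered as a quotient of its space of cycles, and that only homomorphisms with a Borel lift are allowed. His main theorems state that this invariant classifies UHF algebras up to stable isomorphism and $1$-dimensional solenoids up to homeomorphism. More generally, he recovers the $\K$-theory of a nuclear algebra in $\cB$ when one $\K$-group vanishes and the other is torsion-free of finite rank \cite[Corollary 7.7]{Lu}. These restrictions come from the rigidity theorem for $\Ext(-,\Z)$ of Bergfalk, Lupini, and Panagiotopoulos \cite{BLP}.

In this paper we remove all the restrictions on $\K$-theory and determine how far the classification extends. The first result is a dual form of the UCT, in which the first variable is arbitrary. We write $\Homd$ and $\Extd$ for the groups of definable homomorphisms and extensions; see Section \ref{S:covers}.

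\begin{mainthm}\label{T:A}
For every separable C*-algebra $A$ and every $B\in\cB$ there is a natural exact sequence
\[
0\to\bigoplus_{p=0,1}\Extd(\K^{1-p}(B),\K^p(A))\to\KK(A,B)\to\bigoplus_{p=0,1}\Homd(\K^p(B),\K^p(A))\to0 .
\]
If also $A\in\cB$, then every graded definable isomorphism $\K^*(B)\to\K^*(A)$ is induced by a $\KK$-equivalence. Thus definable $\K$-homology is a complete invariant for $\cB$ up to $\KK$-equivalence.
\end{mainthm}

The second result shows that the class $\cB$ is optimal. It makes no assumption about lifting isomorphisms.

\begin{mainthm}\label{T:B}
Let $\cC$ be a full triangulated subcategory of the Kasparov category that contains $\cB$. If any two algebras in $\cC$ with definably isomorphic $\K$-homology are $\KK$-equivalent, then $\cC=\cB$.
\end{mainthm}

\begin{maincor}\label{C:C}
The following assertions are equivalent:
\begin{enumerate}
\item every separable nuclear C*-algebra belongs to $\cB$;
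\item definable $\K$-homology is a complete invariant for separable nuclear C*-algebras up to $\KK$-equivalence;
\item definable $\K$-homology is a complete invariant for Kirchberg algebras up to stable isomorphism.
\end{enumerate}
Unconditionally, there exist two separable exact C*-algebras that have definably isomorphic $\K$-homology and are not $\KK$-equivalent.
\end{maincor}

We do not decide the UCT problem itself. Theorems \ref{T:A} and \ref{T:B} rest on a structure theorem for Kasparov groups. Whether $\KK(A,B)$ is always a definable group was left open in \cite[Section 5.6]{Lu}.

\begin{mainthm}\label{T:D}
For all separable C*-algebras $A$ and $B$, the group $\KK(A,B)$ is definable, and it is definably isomorphic to a group with a non-Archimedean Polish cover.
\end{mainthm}

The closest precursor of Theorem \ref{T:D} is the Milnor sequence of Willett and Yu \cite{WY}. It presents $\KK(A,B)$, as a topological group, as an extension of a $\lim$ by a $\limo$. Our cover is built differently. We follow Pimsner and Dadarlat \cite{Da} in testing convergence with coefficients in the algebra of convergent sequences; see also the work of Bunke and D\"unzinger \cite{BD}. Theorem \ref{T:A} should be compared with the K\"unneth theorem of \cite{RS}, which computes $\KK(A,B)$ from $\K^*(A)$ and $\K_*(B)$ under a finite generation hypothesis. We use their method of geometric resolutions, together with the projectivity of $\Z^\omega$. This projectivity is known for Polish groups (see Casarosa, Codenotti, and Lupini \cite{CCL}). It is also basic to the solid abelian groups of Clausen and Scholze \cite{Sc}, where the corresponding duality for discrete groups is familiar.

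Section \ref{S:covers} contains the facts that we need about groups with a Polish cover. Theorem \ref{T:D} is proved in Section \ref{S:KK}, Theorem \ref{T:A} in Section \ref{S:UCT}, and Theorem \ref{T:B} and Corollary \ref{C:C} in Section \ref{S:converse}.

\section{Groups with a Polish cover}\label{S:covers}

In this section we fix the category in which $\K$-homology will take its values. All groups are abelian, and countable groups are discrete. We write $\omega=\{0,1,\dots\}$, and $R^{(I)}$ for the finitely supported elements of $R^I$. The open mapping theorem and the continuity of Borel homomorphisms between Polish groups are used without comment.

\subsection{Definable homomorphisms}

A Polish group is \emph{non-Archimedean}, or \emph{procountable}, if its open subgroups form a neighborhood basis at $0$. In such a group every series whose terms tend to $0$ converges. Moreover, continuous homomorphisms to $\Q/\Z$ separate points and extend from subgroups.

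A \emph{group with a non-Archimedean Polish cover} is a quotient $G/N$, where $G$ is procountable and $N$ is a subgroup with its own procountable topology, for which the inclusion is continuous. A homomorphism $G/N\to G'/N'$ is \emph{definable} if it lifts to a Borel function $G\to G'$.

\begin{theorem}[{Lupini \cite[Section 6]{LuH}}]\label{T:heart}
Groups with a non-Archimedean Polish cover and definable homomorphisms form an abelian category, whose kernels, images, and cokernels are the algebraic ones. In particular, the kernel of a definable homomorphism on $G/N$ has the form $H/N$, where $H$ is procountable and continuously included in $G$.
\end{theorem}

It follows that a bijective definable homomorphism is an isomorphism. We denote by $\Homd$ and $\Extd$ the $\Hom$ and the Yoneda $\Ext^1$ of this category. The next lemma is known \cite[Section 4]{CCL}; we include the short proof.

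\begin{lemma}\label{L:proj}
Let $F=\prod_{n\in\omega}F_n$, where each $F_n$ is countable and free. Then $F$ is projective, and every definable homomorphism $F\to G/N$ lifts to a continuous homomorphism $F\to G$.
\end{lemma}

\begin{proof}
Let $\varphi:F\to X$ and $p:G/N\to X$ be definable, with $p$ onto. By Theorem \ref{T:heart}, the group $H=\{(a,g):\varphi(a)=p(g+N)\}$ is procountable. The projection $H\to F$ is onto, hence open. So there are open subgroups $H_n$ of $H$ that tend to $0$ and whose images contain $F_n$. Lift each $F_n$ to $H_n$ and sum the lifts. This gives a continuous section $F\to H$, and proves projectivity. For the second assertion, apply projectivity to $G\to G/N$.
\end{proof}

We will use Stein's theorem: every countable group is the direct sum of a free group and a group $R$ with $\Hom(R,\Z)=0$ \cite[Section 19]{Fu}.

\begin{lemma}\label{L:sub}
Each closed subgroup of $\Z^\omega$ is isomorphic to $\Z^I$ for some countable $I$. So is $\Z^\omega/\ker g$, for each continuous homomorphism $g:\Z^\omega\to\Z^\omega$.
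\end{lemma}

\begin{proof}
A closed subgroup is the inverse limit of its projections to the groups $\Z^n$. These are free of finite rank, and the surjections between them split. This proves the first assertion.

Let $R$ be the cokernel of the transpose $\Z^{(\omega)}\to\Z^{(\omega)}$ of $g$, and let $F$ be the free summand of $R$ given by Stein's theorem. Then $\ker g=\Hom(R,\Z)=\Hom(F,\Z)$. The surjection $\Z^{(\omega)}\to F$ splits, so $\ker g$ has a closed complement in $\Z^\omega$.
\end{proof}

Let $\Zh=\prod_p\Z_p$, and let $\Ad=\Q\otimes\Zh$ be the ring of finite adeles. Then $\Q$ is dense in $\Ad$, we have $\Ad/\Q\cong\Zh/\Z$, and $\Ad\cong\Hom(\Q,\Q/\Z)$ as procountable groups. We also recall that a homomorphism from a pure subgroup into $\Z_p$ extends to the whole group \cite[Chapter VII]{Fu}.

\subsection{Towers}\label{SS:towers}

Let $Y=(Y_0\leftarrow Y_1\leftarrow\cdots)$ be a tower of countable groups. We omit the bonding maps from the notation, and write $Y_i^j$ for the image of $Y_j$ in $Y_i$. The group $\limo Y$ is the cokernel of the map $(t_j)\mapsto(t_j-t_{j+1})$ on $\prod_jY_j$. It vanishes if, for each $i$, the sequence $(Y_i^j)_j$ is eventually constant.

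The tower is \emph{pro-zero} if for each $i$ some $Y_i^j$ is zero. The group $\limo Y$ does not change if we discard finitely many terms, divide by a pro-zero subtower, or pass to a subtower with pro-zero quotient. The usual isomorphisms have continuous lifts, so they are definable.

A homomorphism $\rho$ from $Y_i$ to a procountable group $H$ is \emph{continuous} if $\rho(Y_i^j)\to0$ as $j\to\infty$. It then induces a definable homomorphism
\[
\rho_*:\limo Y\to H/\rho(Y_i),\qquad (y_j)\mapsto\sum_{j\ge i}\rho(y_j).
\]
If $\rho(Y_i^j)\neq0$ for all $j$, then $\rho_*$ has uncountable range. Indeed, a null sequence of nonzero elements of $H$ has uncountably many subsums.

\begin{lemma}\label{L:tower}
Suppose that $N$ is dense in $G$. Let $(V_j)$ and $(U_j)$ be decreasing bases of open subgroups of $G$ and $N$, with $V_0=G$ and $U_j\subseteq V_j$. Set $Y_j=(N\cap V_j)/U_j$. Then $\limo Y$ and $G/N$ are definably isomorphic.
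\end{lemma}

\begin{proof}
Summation $\prod_j(N\cap V_j)\to G$ is onto by density, and it maps $\prod_jU_j$ into $N$. It therefore induces a definable surjection $\prod_jY_j\to G/N$, which kills the sequences $(t_j-t_{j+1})$. Conversely, if $\sum_jy_j\in N$, then $t_j=\sum_{n\ge j}y_n$ belongs to $N\cap V_j$, and $y_j=t_j-t_{j+1}$.
\end{proof}

\section{Definable $\KK$-theory of separable C*-algebras}\label{S:KK}

In this section we prove Theorem \ref{T:D}. The cover will consist of infinite sums of smaller and smaller cycles.

\subsection{The Kasparov category}\label{SS:Kasparov}

Separable C*-algebras and $\KK$-groups form a triangulated category, in which countable $c_0$-sums are coproducts \cite{MN}. Each morphism $h:A\to B$ fits into a triangle $SB\to\Fib(h)\to A\to B$, where $S$ is the suspension. We set $\K^p(A)=\KK(S^pA,\C)$.

The class $\cB$ is a triangulated subcategory, and every countable $\Z/2$-graded group is the $\K$-theory of one of its members. For $D\in\cB$ and separable $A$, the UCT is the exact sequence
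\[
0\to\Ext(\K_{*+1}(D),\K_*(A))\to\KK(D,A)\to\Hom(\K_*(D),\K_*(A))\to0 .
\]
Here a morphism that vanishes on $\K$-theory corresponds to the extension given by the $\K$-theory of its fibre. Members of $\cB$ with isomorphic $\K$-theory are $\KK$-equivalent, and a morphism in $\cB$ that is bijective on $\K$-theory is invertible. See \cite{RS} and \cite[Section 23]{Bl}.

Let $\cK$ be the algebra of compact operators, and let $qA$ be the kernel of the fold map $A*A\to A$. Let $\cZ(D)$ be the Polish space of *-homomorphisms $qA\to D\otimes\cK$, with the point-norm topology. By Cuntz's theorem \cite{Cu}, $qA$ is $\KK$-equivalent to $A$, and $z\mapsto[z]$ identifies the path components of $\cZ(D)$ with $\KK(qA,D)=\KK(A,D)$.

This presentation defines the notion of definability on $\KK(A,D)$. It agrees with the definable structure on $\K$-homology, and Kasparov products with fixed classes are definable \cite[Section 5.6]{Lu}.

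\subsection{Infinite sums of cycles}

Fix separable $A$ and $B$. Let $\iota,\bar\iota:qA\to qA*qA$ be the two inclusions. By split exactness, $[\iota]-[\bar\iota]$ comes from a class in $\KK(qA,q(qA))$. Represent this class by a *-homomorphism $\sigma:qA\to q(qA)\otimes\cK$. After identifying $\cK\otimes\cK$ with $\cK$, define
\[
\delta:\cZ(D)^2\to\cZ(D),\qquad\delta(z,z')=((z*z')\otimes\mathrm{id}_\cK)\circ\sigma .
\]
This map is continuous and natural in $D$, with $[\delta(z,z')]=[z]-[z']$ and $\delta(z,z)=0$. If $z_k-z'_k\to0$ pointwise, then $\delta(z_k,z'_k)\to0$. Indeed, the two sequences define the same *-homomorphism into $\ell^\infty(D\otimes\cK)/c_0(D\otimes\cK)$.

Let $(a_i)_{i\ge1}$ be dense in the unit ball of $qA$, and give $\cZ(B)$ the metric
\[
d(z,z')=\sup_i2^{-i}\|z(a_i)-z'(a_i)\|\le1 .
\]
Fix a countable dense set $\cZ_0\subseteq\cZ(B)$, enumerated with $0$ first. Put
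\[
\Sigma_n=\{(z,z')\in\cZ_0^2:d(z,z')\le2^{1-n}\},\qquad G=\prod_{n\in\omega}\Z^{(\Sigma_n)} .
\]
Let $E_n$ be the image of the *-homomorphism $u_n=(\delta(s))_{s\in\Sigma_n}:qA\to\ell^\infty(\Sigma_n,B\otimes\cK)$. It is separable, and it has evaluation maps $\ev_s:E_n\to B\otimes\cK$. Since $u_n\to0$ pointwise, we obtain a *-homomorphism $u:qA\to\bigoplus_nE_n$.

For a separable commutative $D$, set $G(D)=\prod_n\K_0(D)^{(\Sigma_n)}$. An element $\gamma\in G(D)$ determines a class in $\KK(\bigoplus_nE_n,D\otimes B)=\prod_n\KK(E_n,D\otimes B)$, whose $n$-th component is $\sum_s\gamma_{n,s}\otimes[\ev_s]$. Composition with $u$ gives a homomorphism
\[
\pi_D:G(D)\to\KK(A,D\otimes B),
\]
which is natural with respect to $\KK$-morphisms in $D$. We write $\pi=\pi_\C$.

We use three algebras $D$. The group $G(\C)$ is $G$, the group $G(c_0)$ consists of the null sequences in $G$, and $G(C(\omega+1))$ consists of the convergent sequences. By the UCT, the $\KK$-morphisms between these three algebras are exactly the homomorphisms between their $\K_0$-groups. By split exactness, the map
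\begin{equation}\label{E:inj}
\KK(A,c_0\otimes B')\to\KK(A,C(\omega+1)\otimes B')
\end{equation}
is injective for every separable $B'$. Notice also that $\cZ(c_0\otimes B)$ is the space of null sequences in $\cZ(B)$, and similarly for convergent sequences.

\begin{lemma}\label{L:c}
There is a continuous map $c:G\to\cZ(B)$ with $c(0)=0$ and $[c(g)]=\pi(g)$. Applied termwise to null and to convergent sequences, it represents $\pi_{c_0}$ and $\pi_{C(\omega+1)}$.
\end{lemma}

\begin{proof}
Choose projections $p_m\in\cK$ of rank $m$, and pairwise orthogonal rank-one projections $e_{n,s}\in\cK$. For $g\in G$ with nonnegative coordinates, let
\[
c_+(g)=\sum_n\sum_{s\in\Sigma_n}\delta(s)\otimes p_{g_{n,s}}\otimes e_{n,s}.
\]
This is continuous in $g$, because the tails tend to $0$ uniformly in $g$. For a convergent sequence $\gamma$ of such elements, $c_+\circ\gamma$ is the composition of $u$ with a *-homomorphism whose restriction to $E_n$ has class $\sum_s\gamma_{n,s}\otimes[\ev_s]$. Hence it represents $\pi_{C(\omega+1)}(\gamma)$.

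Now set $c(g)=\delta(c_+(g^+),c_+(g^-))$, where $g^\pm$ are the positive and negative parts of $g$. This represents $\pi_{C(\omega+1)}$ on all convergent sequences. The other cases follow from naturality and \eqref{E:inj}.
\end{proof}

\begin{lemma}\label{L:b}
There is a Borel map $b:\cZ(B)\to G$ with $\pi(b(z))=[z]$. Furthermore, $\pi_{c_0}$ is onto.
\end{lemma}

\begin{proof}
Let $r_n(z)$ be the first element of $\cZ_0$ at distance at most $2^{-n}$ from $z$, so that $r_0(z)=0$. Let $b(z)_n$ be the basis element $(r_{n+1}(z),r_n(z))\in\Sigma_n$, unless this pair is $(0,0)$, in which case let $b(z)_n=0$. Then $b$ is Borel, and $b(z)\to0$ as $z\to0$.

Put $B'=c_0\otimes B$, and let $w=(z_k)_k\in\cZ(B')$. It suffices to show that $\pi_{c_0}((b(z_k))_k)=[w]$, since the first assertion then follows by evaluating at a coordinate. The cycles $w_n=(r_n(z_k))_k\in\cZ(B')$ converge to $w$, and $w_0=0$. By the definition of $\pi_{c_0}$, the class $\pi_{c_0}((b(z_k))_k)$ is represented by the diagonal sum of the cycles $\delta(w_{n+1},w_n)$.

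Let $\xi\in\KK(A,C(\omega+1)\otimes B')$ be the class of $(w_n)_n$. Let $\Delta\in\KK(C(\omega+1),c_0)$ act on $\K_0$ by $(m_n)\mapsto(m_{n+1}-m_n)$. The null sequence $(\delta(w_{n+1},w_n))_n$ represents $(\Delta\otimes1)\xi$, because the two classes have the same image under \eqref{E:inj}. Taking its diagonal sum amounts to composing with the diagonal inclusion $c_0\to\cK$. The composition of $\Delta$ with this inclusion is $[\ev_\omega]-[\ev_0]$, as one checks on $\K_0$. So the diagonal sum represents $[w]-[w_0]=[w]$.
\end{proof}

\begin{lemma}\label{L:N}
The group $N=\ker\pi$ has a procountable topology, finer than the one inherited from $G$, whose null sequences are exactly the elements of $\ker\pi_{c_0}$.
\end{lemma}

\begin{proof}
Let $G_j\subseteq G$ consist of the elements whose first $j$ components vanish. Let $N_j\subseteq N\cap G_j$ be the subgroup generated by those $g\in G_j$ for which $c(g)$ is joined to $0$ by a path in the closed ball of radius $2^{-j}$ about $0$. These subgroups define a Hausdorff group topology on $N=N_0$.

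Suppose that $(g_k)\in\ker\pi_{c_0}$. Then $(c(g_k))_k$ is joined to $0$ by a path in $\cZ(c_0\otimes B)$. The coordinates of this path tend to $0$ uniformly, so $g_k\to0$ in $N$.

Conversely, suppose that $g_k\in N_{j_k}$ with $j_k\to\infty$. Write each $g_k$ as a nonempty finite signed sum of generators of $N_{j_k}$, and list all these generators in a sequence $(h_i)$. Their paths combine into a path in $\cZ(c_0\otimes B)$, so $(h_i)\in\ker\pi_{c_0}$. The sequence $(g_k)$ is the image of $(h_i)$ under an endomorphism of $\K_0(c_0)=\Z^{(\omega)}$ of the form $e_i\mapsto\pm e_{k(i)}$. By naturality, $(g_k)\in\ker\pi_{c_0}$.

Now apply naturality to the endomorphism $e_i\mapsto e_0+\dots+e_i$. It shows that if $(g_k)$ is null in $N$, then the tails $\sum_{i\ge k}g_i$, computed in $G$, form a null sequence in $N$. Thus $\sum_kg_k$ converges in $N$, and $N$ is complete.

Finally, suppose that some $N/N_j$ is uncountable. For each $g$ in a set of coset representatives, choose a path $\eta_g$ from $c(g)$ to $0$. The space $G\times C([0,1],\cZ(B))$ is second countable. So there are representatives $g$ and $g_k\ne g$ with $(g_k,\eta_{g_k})\to(g,\eta_g)$. These paths show that $\pi_{C(\omega+1)}$ kills $(g_k)$. It also kills the constant sequence $g$. By \eqref{E:inj}, we have $(g_k-g)\in\ker\pi_{c_0}$. Hence $g_k-g\in N_j$ for large $k$, a contradiction.
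\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
The maps $c$ and $b$ are Borel lifts of mutually inverse isomorphisms between $G/N$ and $\KK(A,B)$. By Lemma \ref{L:N}, $G/N$ is a group with a non-Archimedean Polish cover. Such a group is definable, and hence so is $\KK(A,B)$ by \cite[Lemma 1.11]{Lu}.
\end{proof}

\begin{corollary}\label{C:c0}
Identify $\KK(c_0,\C)$ with $\Z^\omega$. Then the Kasparov product gives an isomorphism
\[
\KK(A,c_0\otimes B)\to\Homd(\Z^\omega,\KK(A,B)).
\]
\end{corollary}

\begin{proof}
By naturality, $\pi_{c_0}((g_k))$ is sent to the map $a\mapsto\pi(\sum_ka_kg_k)$. Every definable homomorphism has this form by Lemma \ref{L:proj}. This map is zero if and only if $a\mapsto\sum_ka_kg_k$ is a Borel, hence continuous, homomorphism into $N$. That happens if and only if $g_k\to0$ in $N$. Now apply Lemmas \ref{L:b} and \ref{L:N}.
\end{proof}

\section{A dual Universal Coefficient Theorem}\label{S:UCT}

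In this section we prove Theorem \ref{T:A}. By Theorem \ref{T:D}, $\K$-homology takes values in the abelian category of Theorem \ref{T:heart}. In particular, the definable bijection $\K^p(\bigoplus_kA_k)\to\prod_k\K^p(A_k)$ is a definable isomorphism.

\subsection{Geometric resolutions}

Call a C*-algebra \emph{free} if it has the form $F=c_0(I)\oplus Sc_0(J)$, with $I$ and $J$ countable. Then $\K^0(F)=\Z^I$ and $\K^1(F)=\Z^J$ are projective. Corollary \ref{C:c0} gives, for every separable $A$,
\begin{equation}\label{E:free}
\KK(A,F)\cong\bigoplus_{p=0,1}\Homd(\K^p(F),\K^p(A)).
\end{equation}

Let $R$ be a countable group with $\Hom(R,\Z)=0$. Choose a resolution $0\to\Z^{(I)}\to\Z^{(J)}\to R\to0$, and let $D_R$ be the fibre of the corresponding morphism $c_0(I)\to c_0(J)$. Then $\K_1(D_R)=R$ and $\K_0(D_R)=\K^1(D_R)=0$. There is an exact sequence
\[
0\to\Z^J\to\Z^I\to\K^0(D_R)=\Ext(R,\Z)\to0 .
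\]
For example, $\K^0(D_{\Z/p})\cong\Z/p$. The telescope resolution of $\Q$ and Lemma \ref{L:tower} give definable isomorphisms $\K^0(D_\Q)\cong\limo_j(j!\Z)\cong\Zh/\Z\cong\Ad/\Q$.

\begin{lemma}\label{L:res}
For each $B\in\cB$ there is a triangle $SF_1\to B\to F_0\to F_1$, with $F_0$ and $F_1$ free, such that $0\to\K^*(F_1)\to\K^*(F_0)\to\K^*(B)\to0$ is exact.
\end{lemma}

\begin{proof}
By Stein's theorem, $B$ is $\KK$-equivalent to $F\oplus D_R\oplus SD_{R'}$, where $F$ is free and $\Hom(R\oplus R',\Z)=0$. Each of the three summands has such a triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The triangle of Lemma \ref{L:res} gives an exact sequence
\[
\KK(A,SF_0)\to\KK(A,SF_1)\to\KK(A,B)\to\KK(A,F_0)\to\KK(A,F_1).
\]
It also gives a projective resolution of $\K^*(B)$. By \eqref{E:free}, the cokernel of the first arrow is the $\Extd$ term of the theorem, and the kernel of the last arrow is the $\Homd$ term.

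Naturality in $A$ is clear. By projectivity and \eqref{E:free}, any morphism $B\to B'$ in $\cB$ extends to a morphism of the chosen triangles. This gives naturality in $B$ and independence of the choices.

If $A\in\cB$, lift a definable isomorphism $\K^*(B)\to\K^*(A)$ to $h\in\KK(A,B)$. Then $D=\Fib(h)$ belongs to $\cB$, and $\K^*(D)=0$. The exact sequence gives $\KK(D,D)=0$, so $h$ is invertible.
\end{proof}

\subsection{Classification}

A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite C*-algebra. By the theorems of Kirchberg and Phillips, $\KK$-equivalent Kirchberg algebras are stably isomorphic, and every separable nuclear C*-algebra is $\KK$-equivalent to a Kirchberg algebra \cite[Section 8.4]{Ro}.

\begin{corollary}
Definable $\K$-homology determines the $\K$-groups of every algebra in $\cB$, and hence of every compact metrizable space. It classifies the Kirchberg algebras in $\cB$ up to stable isomorphism, and the compact connected metrizable abelian groups of dimension at most $2$ up to isomorphism.
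\end{corollary}

\begin{proof}
Only the last assertion needs comment. Such a group is dual to a torsion-free group $R$ of rank at most $2$. Writing it as an inverse limit of tori of dimension at most $2$, one sees that its odd $\K$-theory group is $R$.
\end{proof}

\section{Definable $\K$-homology outside the bootstrap class}\label{S:converse}

In this section we prove Theorem \ref{T:B}. Until the end of Section \ref{SS:end}, we assume that $\cC$ satisfies its hypotheses and that $\cC\ne\cB$. We derive rigidity properties of a certain nonzero $\K$-homology group $X$, and then show that they are incompatible.

\subsection{Reduction to a vector space}

Take $B\in\cC\setminus\cB$. By the UCT there is a morphism from a member of $\cB$ to $B$ that is bijective on $\K$-theory. Its fibre $A\in\cC$ satisfies $\K_*(A)=0$ and is not $\KK$-equivalent to $0$. The hypothesis on $\cC$ gives $\K^*(A)\neq0$.

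If some prime $p$ does not act bijectively on $\K^*(A)$, replace $A$ with $\Fib(p\cdot\mathrm{id}_A)\cong A\otimes D_{\Z/p}$. The new $\K$-homology is nonzero. It is killed by $p$, since $\KK(D_{\Z/p},D_{\Z/p})=\Z/p$. After suspending if necessary, we may therefore assume that
\[
A\in\cC,\qquad\K_*(A)=0,\qquad X:=\K^0(A)\text{ is a nonzero vector space over }\Bbbk,
\]
where $\Bbbk$ is $\Q$ or $\Z/p$. Write $X=G/N$ as in Section \ref{S:KK}, so that $G$ is a product of countable free groups.

By \eqref{E:free}, a definable homomorphism $v:\Z^I\to\K^0(B)$ is induced by a unique morphism $B\to c_0(I)$. We denote its fibre by $\Fib(v)$. An element of $\K^0(B)$ is regarded as a homomorphism from $\Z$. The remaining uses of the hypothesis on $\cC$ all go through the following lemma.

\begin{lemma}\label{L:shear}
Let $B,B'\in\cC$. Let $v:\Z^I\to\K^0(B)$ and $\varphi:\K^0(B)\to\K^0(B')$ be definable, with $\ker v$ closed. Then the maps $(v,0),(v,\varphi v):\Z^I\to\K^0(B\oplus B')$ have $\KK$-equivalent fibres.
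\end{lemma}

\begin{proof}
Both fibres belong to $\cC$. Their $\K^0$-groups are the cokernels of the two maps, which are identified by the definable automorphism $(x,x')\mapsto(x,x'+\varphi x)$. Their $\K^1$-groups are extensions of $\ker v$ by $\K^1(B\oplus B')$. These extensions split definably by Lemmas \ref{L:proj} and \ref{L:sub}. So the fibres have definably isomorphic $\K$-homology.
\end{proof}

\subsection{Rigidity properties}

\begin{lemma}\label{L:hom}
We have $\Homd(X,\Zh/\Z)=0$, and $\Homd(X,\Z/p)=0$ for every prime $p$. Moreover, $N$ is dense in $G$.
\end{lemma}

\begin{proof}
Let $R$ be $\Q$ or $\Z/p$, let $\varphi:X\to\K^0(D_R)=\Ext(R,\Z)$ be definable, and let $x\in X$. Since $\K_*(A)=0$, the group $\K_1(\Fib(x,\varphi x))$ is the extension of $R$ by $\Z$ with class $\pm\varphi x$. By Lemma \ref{L:shear}, it is isomorphic to $\Z\oplus R$. Its divisible part if $R=\Q$, or its torsion part if $R=\Z/p$, then maps isomorphically onto the quotient $R$. So the extension splits, and $\varphi x=0$.

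If $N$ is not dense, there is a nonzero definable $\chi:X\to\Q/\Z$. We have just excluded this when $\Bbbk=\Z/p$. If $\Bbbk=\Q$, then $x\mapsto(r\mapsto\chi(rx))$ is a nonzero definable homomorphism $X\to\Ad$. After multiplication by a suitable adele, its range is not contained in $\Q$. This contradicts $\Homd(X,\Ad/\Q)=0$.
\end{proof}

\begin{lemma}\label{L:count}
Let $\kappa:X\to G'/N'$ be definable, with $N'$ countable. Then the set $\{\kappa\alpha^*:\alpha\in\KK(A,A)\}$ is countable.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde G\to\KK(A,A)$ be the cover from Section \ref{S:KK}. Let $(g_k)$ be a null sequence in $\widetilde G$, and put $\xi=\pi_{c_0}((g_k))\in\KK(A,c_0\otimes A)$. The map $\kappa\xi^*$ is defined on $\K^0(c_0\otimes A)=G^\omega/N^\omega$, and its restriction to the $k$-th factor is $\kappa\pi(g_k)^*$.

By Lemma \ref{L:proj}, it lifts to a continuous homomorphism $\Phi:G^\omega\to G'$. As $\Phi(N^\omega)$ is countable, $\Phi$ kills an open subgroup of $N^\omega$. So for large $k$ it kills the $k$-th copy of $N$, and by density the $k$-th copy of $G$. We have shown that the subgroup $\{g\in\widetilde G:\kappa\pi(g)^*=0\}$ contains a tail of every null sequence. It is therefore open, and has countable index.
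\end{proof}

For a countable ring $R$, put $W_R=R^\omega/R^{(\omega)}$.

\begin{lemma}\label{L:orbit}
Let either $R=\Bbbk$ and $L=0$, or $R=\Z$ and $L$ be a closed subgroup of $\Z^\omega$. Suppose that $M=R^\omega/(L+R^{(\omega)})$ is a vector space over $\Bbbk$, and that $\Homd(X,M)\ne0$. Then for all definable $y:W_R\to X$ and $\kappa:X\to G'/N'$ with $N'$ countable, the kernel of $\kappa y$ is uncountable.
\end{lemma}

\begin{proof}
Suppose that this kernel is countable. Regard $y$ as a map on $R^\omega$; the kernel of $\kappa y$ is then still countable. Fix a definable $\varphi:X\to M$, an $x\in X$ with $\varphi x\ne0$, and a representative $w\in R^\omega$ of $\varphi x$.

For an infinite $J\subseteq\omega$, let $\iota_J:R^\omega\to R^\omega$ place a sequence on the coordinates in $J$, and put $y_J=y\iota_J$. By Lemma \ref{L:sub} we can write $L=\Z^I$. Then $B'=\Fib(y_J|_L)$ belongs to $\cC$, and $\K^0(B')=X/y_J(L)$. The map $y_J$ induces a definable homomorphism $M\to\K^0(B')$. Apply Lemma \ref{L:shear} to $x$ and to the composition $X\to M\to\K^0(B')$. By the octahedral axiom, the two resulting fibres are those of the morphisms $h,h':A\oplus A\to F:=\C\oplus c_0(I)$ given by
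\[
h^*(m,l)=(mx,\,y_J(l)),\qquad h'^*(m,l)=(mx,\,y_J(mw+l))\qquad(m\in\Z,\ l\in L).
\]

We have $\KK(SF,A\oplus A)=0$ by the UCT. So a $\KK$-equivalence $\Fib(h')\to\Fib(h)$ extends to a morphism of triangles. This gives endomorphisms $\alpha$ of $A\oplus A$ and $\beta$ of $F$ with $h\alpha=\beta h'$. As $\K_*(A)=0$, the morphism $\beta$ is bijective on $\K$-theory. Hence $\beta$ is invertible, and so is $\alpha$. Writing $\beta^*(1,0)=(m_J,l_J)$, we obtain
\begin{equation}\label{E:orbit}
0\ne\alpha^*(x,0)=(m_Jx,\ y_J(m_Jw+l_J)).
\end{equation}

The second coordinate is the image of $x$ under an element of $\KK(A,A)$. By Lemma \ref{L:count}, its image under $\kappa$ takes countably many values as $J$ varies. Since $\ker\kappa y$ is countable, the same holds for $\iota_J(m_Jw+l_J)$.

Let $J$ range over an uncountable family of infinite sets with pairwise finite intersections. Two members give the same vector $\iota_J(m_Jw+l_J)$, which must then have finite support. For such a $J$ we have $y_J(m_Jw+l_J)=0$ and $m_J\varphi x=0$. Thus $m_J$ is zero in $\Bbbk$, and $m_Jx=0$. This contradicts \eqref{E:orbit}.
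\end{proof}

The \emph{rank} of a group $H$ is the dimension of $H\otimes\Q$.

\begin{lemma}\label{L:char}
Suppose that $\Bbbk=\Q$. Let $(y_k)$ be a sequence in $N$ that tends to $0$ in $G$. Suppose that it generates a subgroup of finite rank in $N/U$, for every open subgroup $U$ of $N$. If $\chi:N\to\Q/\Z$ is a continuous homomorphism, then $\chi(y_k)=0$ for all large $k$.
\end{lemma}

\begin{proof}
Since $X$ is torsion-free, $mN=N\cap mG$ is closed in $N$ for each $m\ge1$. So multiplication by $m$ is a closed embedding of $N$ into itself. It follows that the group of continuous homomorphisms $N\to\Q/\Z$ is divisible. Hence $\chi$ factors through a continuous homomorphism $\psi:N\to\Hom(\Q,\Q/\Z)=\Ad$. We will show that $\psi(y_k)\to0$.

\emph{Step 1: a subgroup $P'$.} Let $P=\Z^\omega$, and define $f:P\to G$ by $f(a)=\sum_ka_ky_k$. Give $N_P=f^{-1}(N)$ the topology of the graph of $f$ in $P\times N$.

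For each member $U_j$ of a basis of $N$, choose $n_j$ such that every $y_k$ has a nonzero multiple in $\langle y_0,\dots,y_{n_j}\rangle+U_j$. Choose $m_k\ge1$ such that $m_ky_k$ lies in this subgroup for all $j\le k$. Let $P'$ be the closed subgroup of $N_P$ generated by the vectors $m_ke_k$. Its discrete quotients are finitely generated, so it is a continuous homomorphic image of $\Z^\omega$. It also injects continuously into $P$. By Lemma \ref{L:sub}, $P'\cong\Z^I$ for some $I$.

\emph{Step 2: a family of isomorphic groups.} The map $P\to X$ is induced by a morphism $A\to c_0$. Complete it to a triangle $A\to c_0\to B\to SA$. Then $B\in\cC$, the morphism $c_0\to B$ is bijective on $\K$-theory, and the map $r:\K^0(B)\to P$ has range $N_P$. By projectivity, the inclusion $P'\to N_P$ lifts to a definable injection $v:P'\to\K^0(B)$.

For $t\in\Ad$, consider the definable homomorphism
\[
\varphi_t=(\psi fr,\ t\psi fr):\K^0(B)\to(\Ad/\Q)^2=\K^0(D_\Q\oplus D_\Q).
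\]
By Lemma \ref{L:shear}, the algebras $\Fib(v,\varphi_tv)$ are all $\KK$-equivalent. Composing with $c_0\to B$ does not change the $\K$-theory of these fibres, and replaces them with members of $\cB$. The new fibres are therefore $\KK$-equivalent too. So their $\K^0$-groups $M_t$ are all definably isomorphic to a single group $M$. Explicitly, there are exact sequences
\[
0\to P'\oplus\Q^2\xrightarrow{\ j_t\ }P\oplus\Ad^2\to M_t\to0,\qquad j_t(a,s_1,s_2)=(a,\ \psi fa+s_1,\ t\psi fa+s_2).
\]

\emph{Step 3: counting.} Push this extension out along the coordinate maps $s_1,s_2:P'\oplus\Q^2\to\Q$, and transport the results along a chosen isomorphism $M\cong M_t$. This gives $\varepsilon_1(t),\varepsilon_2(t)\in\Extd(M,\Q)$. Let $\bar\varepsilon_1(t),\bar\varepsilon_2(t)$ be their images in the $\Ad$-module $\Extd(M,\Ad)$. The map $ts_1-s_2$ extends along $j_t$ to $(a,b_1,b_2)\mapsto tb_1-b_2$. Thus $\bar\varepsilon_2(t)=t\bar\varepsilon_1(t)$.

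There are uncountably many adeles with pairwise invertible differences. Indeed, for real $0<\theta<1$, choose $t_p(\theta)\in\Z_p$ congruent to $\lfloor\theta p\rfloor$ modulo $p$ and injective in $\theta$, and take $(t_p(\theta))_p$. On the other hand, $\Extd(M,\Q)$ is countable, because by Lemma \ref{L:res} it is a quotient of some $\Homd(\Z^J,\Q)=\Q^{(J)}$. So there are $t,t'$ with $t-t'$ invertible and $\varepsilon_i(t)=\varepsilon_i(t')$ for $i=1,2$. Then $(t-t')\bar\varepsilon_1(t)=0$, and hence $\bar\varepsilon_1(t)=0$.

This means that there is a continuous homomorphism $\Lambda:P\oplus\Ad^2\to\Ad$ with $\Lambda j_t=s_1$. Since $\Q$ is dense in $\Ad$, we have $\Lambda(0,b_1,b_2)=b_1$. Therefore $\Lambda(a,0,0)=-\psi fa$ for $a\in P'$. Taking $a=m_ke_k$ and dividing by $m_k$, we get $\psi(y_k)=-\Lambda(e_k,0,0)\to0$.
\end{proof}

\subsection{Analysis of the tower}\label{SS:end}

By Lemmas \ref{L:hom} and \ref{L:tower}, we have $X\cong\limo Y$ with $Y_j=(N\cap V_j)/U_j$. In any tower of $R$-modules, a choice of elements $y_n\in Y_n$ gives a definable homomorphism
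\begin{equation}\label{E:y}
y:W_R\to\limo Y,\qquad(a_n)\mapsto(a_ny_n).
\end{equation}

\begin{lemma}\label{L:vector}
The group $X$ is not definably isomorphic to $\limo$ of a tower of countable $\Bbbk$-vector spaces. Consequently, $\Bbbk=\Q$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is such a tower. As $X\ne0$, we may assume that $(Y_0^j)_j$ is not eventually constant. Enumerate $Y_0$. We construct $y_n\in Y_n$ and linear maps $\lambda_n:Y_0\to\Bbbk$ such that $\lambda_n(y_m)=\delta_{nm}$, and such that $\lambda_n$ kills some $Y_0^j$ and the first $n$ elements of $Y_0$.

At stage $n$, choose $j\ge n$ such that $\lambda_0,\dots,\lambda_{n-1}$ kill $Y_0^j$. Let $E\subseteq Y_0$ be spanned by $y_0,\dots,y_{n-1}$ and the first $n$ elements. Choose $j'$ with $\dim(Y_0^j/Y_0^{j'})>\dim E$. Take $y_n\in Y_n$ with image in $Y_0^j\setminus(E+Y_0^{j'})$, and take $\lambda_n$ that kills $E+Y_0^{j'}$ and sends $y_n$ to $1$.

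The map $\rho=(\lambda_n):Y_0\to\Bbbk^\omega$ is continuous and has range $\Bbbk^{(\omega)}$. For $y$ as in \eqref{E:y}, the composition $\rho_*y$ is the identity of $W_\Bbbk$. This contradicts Lemma \ref{L:orbit}.

If $\Bbbk=\Z/p$, then multiplication by $p$ is a continuous map $G\to N$. So for the tower $Y_j=(N\cap V_j)/U_j$, the subtower $pY$ is pro-zero, and $X\cong\limo(Y/pY)$. We have just shown that this is impossible.
\end{proof}

Call a tower $Y$ of countable torsion-free groups \emph{admissible} if $\limo Y$ is definably isomorphic to $X$ and the following two conditions hold.
\begin{enumerate}
\item[(a)] For all $i$ and $m\ge1$ there is $j$ with $Y_i^j\subseteq mY_i$.
\item[(b)] Suppose that $y_n\in Y_n$, and that for each $i$ the elements $(y_n)_{n\ge i}$ generate a subgroup of finite rank in $Y_i$. Then every homomorphism $Y_i\to\Q/\Z$ kills $y_n$ for all large $n$.
\end{enumerate}

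\begin{lemma}\label{L:adm}
There exists an admissible tower.
\end{lemma}

\begin{proof}
The tower $Y_j=(N\cap V_j)/U_j$ satisfies (b) by Lemma \ref{L:char}. As $X$ is divisible, the map $G\times N\to G$, $(g,n)\mapsto mg+n$, is onto, hence open. So $V_j\subseteq mV_i+U_i$ for large $j$. As $X$ is torsion-free, this gives $N\cap V_j\subseteq m(N\cap V_i)+U_i$, which is (a).

Suppose that the torsion subtower is not pro-zero. Then there are $i$ and torsion elements $y_n\in Y_n$, for $n\ge i$, with nonzero images in $Y_i$. In the compact dual of the torsion subgroup of $Y_i$, each set $\{\chi:\chi(y_n)\ne0\}$ has Haar measure at least $1/2$. Some $\chi$ therefore belongs to infinitely many of these sets. It extends to a homomorphism $Y_i\to\Q/\Z$, contradicting (b). So we can divide by the torsion subtower, and this preserves (a) and (b).
\end{proof}

For an admissible tower $Y$, let $\cD_i$ be the $\Q_2$-vector space of continuous homomorphisms from $Y_i$ to the field $\Q_2$ of $2$-adic numbers. By (a), a homomorphism belongs to $\cD_i$ as soon as it maps some $Y_i^j$ into $\Z_2$. Likewise, every homomorphism $Y_i\to\Zh$ is continuous.

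\begin{lemma}\label{L:fin}
Let $Y$ be admissible. For each $i$ there is $j$ such that the restrictions to $Y_i^j$ of the elements of $\cD_i$ form a finite-dimensional space.
\end{lemma}

\begin{proof}
We first verify the hypothesis of Lemma \ref{L:orbit} with $R=\Z$. The divisible parts of the groups $Y_i$ form a tower of $\Q$-vector spaces. By Lemma \ref{L:vector}, there is an index $l$ such that no $Y_l^j$ lies in the divisible part of $Y_l$.

An element outside the divisible part has finite $p$-height for some $p$. Its pure hull then embeds in $\Z_p$, and the embedding extends to $Y_l$. So the annihilator of each $Y_l^j$ is a proper closed subgroup of the compact group $\Hom(Y_l,\Zh)$. The quotient by this annihilator is torsion-free, hence infinite, so the annihilator is nowhere dense. By the Baire Category Theorem, some $\rho:Y_l\to\Zh$ is nonzero on every $Y_l^j$.

Let $\Gamma$ be the pure hull of $\Z+\rho(Y_l)$ in $\Zh$. Then $\Gamma$ is countable, $\Zh/\Gamma$ is a $\Q$-vector space, and $\rho_*$ gives a nonzero definable homomorphism $X\to\Zh/\Gamma$. Since $\Z$ is dense in $\Zh$, the group $\Gamma$ is generated by a null sequence that includes all the factorials. This sequence defines a continuous surjection $\Z^\omega\to\Zh$. If $L$ is its kernel, then $\Zh/\Gamma\cong\Z^\omega/(L+\Z^{(\omega)})$. So Lemma \ref{L:orbit} applies.

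Now suppose that the conclusion fails for some $i$. After discarding terms, we may take $i=0$. We choose $y_n\in Y_n$ and $\lambda_n\in\cD_0$ with
\[
\lambda_n(y_m)=0\quad(m<n),\qquad\lambda_n(y_n)=1,\qquad\lambda_n(y_m)\in2\Z_2\quad(m>n).
\]
At stage $n$, take $j\ge n$ such that the previous functionals map $Y_0^j$ into $2\Z_2$. By infinite-dimensionality, some $\lambda_n\in\cD_0$ kills $y_0,\dots,y_{n-1}$ and does not kill $Y_0^j$. Take $y_n\in Y_n^j$ with $\lambda_n(y_n)\ne0$, and rescale $\lambda_n$.

The map $\lambda=(\lambda_n):Y_0\to\Q_2^\omega$ is continuous. If $a\in\Z^\omega$ is nonzero and $|a_n|_2$ is maximal, then $|\sum_ma_m\lambda_n(y_m)|_2=|a_n|_2$. So $a\mapsto\sum_ma_m\lambda(y_m)$ is injective. Hence, for $y$ as in \eqref{E:y}, the map $\lambda_*y:W_\Z\to\Q_2^\omega/\lambda(Y_0)$ has countable kernel. This contradicts Lemma \ref{L:orbit}.
\end{proof}

\begin{lemma}\label{L:rank}
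There is an admissible tower of groups of finite rank in which all the maps $Y_{i+1}\otimes\Q\to Y_i\otimes\Q$ are onto.
\end{lemma}

\begin{proof}
Let $Y$ be admissible. Every homomorphism $Y_i\to\Q_2$ that kills some $Y_i^{j'}$ belongs to $\cD_i$. So for $j$ as in Lemma \ref{L:fin}, the ranks of $Y_i^j/Y_i^{j'}$ are bounded in $j'$. Thus the subspaces $Y_i^{j'}\otimes\Q$ of $Y_i\otimes\Q$ stabilize. Replace each $Y_i$ by its intersection with the stable subspace. The new tower is admissible, and its bonding maps are onto after tensoring with $\Q$. For this tower, restriction to $Y_i^j$ is injective on $\cD_i$. So each $\cD_i$ is finite-dimensional by Lemma \ref{L:fin}. It remains to show that $\Hom(Y_i,\Q_2)=\cD_i$, since this forces $Y_i$ to have finite rank.

Let $E=\lim_i(Y_i\otimes\Q)$. Let $E_i$ be the kernel of the surjection $E\to Y_i\otimes\Q$, and put $E_{-1}=E$. Regard the $\cD_i$ as an increasing sequence of subspaces of $\Hom(E,\Q_2)$, with union $\cD$. An element of $\cD$ belongs to $\cD_i$ if and only if it kills $E_i$.

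For each $i$, choose a finite subset of $E_{i-1}$ such that any element of $\cD_i$ that vanishes on it vanishes on $E_{i-1}$. Let $E'$ be the rational span of all these sets. Then $E'$ has finite-dimensional image in each $Y_i\otimes\Q$. By descending induction on $i$, an element of $\cD_i$ that vanishes on $E'$ is zero.

Fix $\psi\in\Hom(Y_i,\Q_2)$ and $e\in E$. Let $Y'_j$ be the intersection of $Y_j$ with the image of $E'+\Q e$. These are pure subgroups of finite rank, and they form a subtower. Apply (b) to $\psi$ modulo $\Z_2$, using $\Q_2/\Z_2\subseteq\Q/\Z$. It shows that $\psi(Y'_j)\subseteq\Z_2$ for some $j\ge i$. By purity, $\psi|_{Y_j'}$ extends to a homomorphism $Y_j\to\Z_2$.

We have found $\lambda_e\in\cD$ that agrees with $\psi$ on $E'+\Q e$. It is determined by its restriction to $E'$, so it does not depend on $e$. Hence $\psi\in\cD$. As $\psi$ kills $E_i$, we conclude that $\psi\in\cD_i$.
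\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $Y$ be as in Lemma \ref{L:rank}. Since $X\ne0$, there is a nonzero homomorphism $\psi:Y_i\to\Q$ for some $i$. Condition (b) now applies to every sequence, so $\psi(Y_i^j)\subseteq\Z$ for some $j$. The resulting map $\rho:Y_j\to\Z\subseteq\Zh$ is continuous. It is nonzero on every $Y_j^{j'}$, because the bonding maps are rationally onto. So $\rho_*$ has uncountable range, and it gives a nonzero definable homomorphism $X\to\Zh/\Z$. This contradicts Lemma \ref{L:hom}. Therefore $\cC=\cB$.
\end{proof}

\subsection{Nuclear and exact C*-algebras}

\begin{proof}[Proof of Corollary \ref{C:C}]
The fibre of an element of $\KK(A,B)$ is represented by a semi-split extension of $A$ by $SB\otimes\cK$; see \cite[Section 17.6]{Bl} and \cite{MN}. Nuclearity passes to such extensions. So does exactness, by the $3\times3$ lemma, since semi-split sequences remain exact under minimal tensor products. Hence the algebras that are $\KK$-equivalent to nuclear ones form a triangulated subcategory containing $\cB$. The same holds for those that are $\KK$-equivalent to exact ones.

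Theorems \ref{T:A} and \ref{T:B} now show that (1) and (2) are equivalent. The theorems of Kirchberg and Phillips recalled in Section \ref{S:UCT} show that (2) and (3) are equivalent.

Finally, let $\Gamma$ be a cocompact lattice in $\mathrm{Sp}(n,1)$, with $n\ge2$. It is hyperbolic, so $C^*_r(\Gamma)$ is exact \cite[Chapter 5]{BO}. Skandalis proved that $C^*_r(\Gamma)$ is not $\KK$-equivalent to a nuclear C*-algebra \cite{Sk}. So it does not belong to $\cB$, and the last assertion follows from Theorem \ref{T:B}.
\end{proof}

\end{document}
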